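\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Irreducible $4$-fold flopping contractions]{Irreducible $4$-fold flopping contractions, tilting bundles, and applications}
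\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Irreducible flopping contractions of smooth $3$-folds come in infinite families, and are classified by means of their tilting bundles. This paper classifies the irreducible flopping contractions of smooth $4$-folds that have a two-dimensional fibre and carry a tilting bundle, with no assumption on the singularities of the fibre. There are exactly four. The same list results if, instead of asking for a tilting bundle, one asks that the exceptional surface be normal.

As an application, the only flops between smooth $4$-folds that arise from these contractions are the Mukai flop and one family of Atiyah flops over $\PP^1$.
\end{abstract}
\maketitle

\section{Introduction}

The classification of smooth flops in dimension three rests on noncommutative algebra. A flopping contraction carries a tilting bundle \cite{VdB}, the tilting bundle produces a contraction algebra \cite{DW}, and by the theorems of Jasso--Keller--Muro \cite{JKM} and Karmazyn--Lepri--Wemyss \cite{KLW} this algebra determines the base of the contraction. When the exceptional locus is irreducible, Brown--Wemyss \cite{BW} have listed the possibilities. There are uncountably many.

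This paper takes up the same problem in dimension four. By a \emph{flopping contraction} we mean a small projective birational morphism $f\colon X\to Y$ from a smooth variety to a normal one, with $K_X$ numerically $f$-trivial. It is \emph{irreducible} if its exceptional locus $E$ is. When $\dim X=4$, an irreducible flopping contraction either has fibres of dimension at most one, and so falls within the existing theory \cite{VdB}, or it contracts a surface to a point. The second case is the new one, and is our subject.

\subsection{The four models}\label{subsec:models}
Consider the following smooth $4$-folds.
\begin{enumerate}
\item[(I)] The total space of $\Omega^1_{\PP^2}$.
\item[(II)] The total space of $\cO(-1)\oplus\cO(-2)$ over $\PP^2$.
\item[(III)] The total space of $\cO(-1,-1)^{\oplus2}$ over $\PP^1\times\PP^1$.
\item[(IV)] The hypersurface $x_1x_2+x_3^2+x_0^3u=0$ in the total space of $\cO(-1)^{\oplus 2}$ over $\PP^3$, where $u,v$ are the fibre coordinates.
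\end{enumerate}
Each has trivial canonical bundle. Since the duals of the vector bundles involved are ample, the map to the spectrum of the ring of functions contracts precisely the locus where the fibre coordinates vanish. This locus is a plane in (I) and (II), a smooth quadric in (III), and a quadric cone in (IV).

\subsection{The classification}
The following is the main result.

\begin{thm}[\ref{thm:main}]\label{thm:intro}
Let $f\colon X\to Y$ be an irreducible flopping contraction of a smooth $4$-fold, which contracts a surface $E$ to a point $y$. The following are equivalent.
\begin{enumerate}
\item Over an affine \'etale neighbourhood of $y$, there is a tilting bundle on $X$.
\item $R^2f_*\Omega^1_X=0$.
\item Every first order deformation of the singularity $(Y,y)$ lifts to $X$.
\item The surface $E$, with its reduced structure, is normal.
\item After completing at $y$, the contraction is one of \textnormal{(I)--(IV)}.
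\end{enumerate}
\end{thm}

So the structure that produces moduli in dimension three leaves only a finite list in dimension four. Nothing is assumed about the positivity of the conormal sheaf of $E$, or about the multiplicity of the scheme-theoretic fibre. That there are no analogues of $(0,-2)$- and $(1,-3)$-curves, or of flops of higher length, is part of the conclusion.

We expect that the conditions in \ref{thm:intro} always hold, but do not prove this. A fifth example would need a non-normal exceptional surface, and could not carry a tilting bundle.

The reason for finiteness is that every rational curve in $X$ moves, and yet cannot leave $E$. This is used three times. In \S\ref{sec:van} it restricts the curves that $E$ can contain. In \S\ref{sec:rulings} it makes the moduli space of a ruling a complete intersection curve, on which Riemann--Roch leaves almost no room for nilpotents. In \S\ref{subsec:plane} it determines the normal bundle of a plane, since for any other candidate Grothendieck's connectedness theorem produces a line that escapes.

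\subsection{Application: flops}
In dimension four the flop of a smooth variety can be singular, and this happens for (II) and (IV).

\begin{cor}[\ref{cor:flops}]
Suppose that the conditions of \textnormal{\ref{thm:intro}} hold, and that $X^+\to Y$ is a second projective small resolution. Complete locally at $y$, the map $X\dashrightarrow X^+$ is either the Mukai flop of \textnormal{(I)}, or the flop of one of the two rulings in \textnormal{(III)}. In particular, the two sides are complete locally derived equivalent.
\end{cor}

\subsection*{Relation to Literature}
Kawamata \cite{Ka1} classified the $K$-negative small contractions of smooth $4$-folds, and Andreatta--Wi\'sniewski \cite{AW} made a general study of two-dimensional fibres. The closest earlier result on flops is that of Wierzba--Wi\'sniewski \cite{WW} (see also \cite{CMSB}), who proved that every small contraction of a holomorphic symplectic $4$-fold is locally (I). They also prove that $E$ is irreducible, which is a hypothesis here. A symplectic form identifies $\Omega^1_X$ with $T_X$, so by \ref{lem:van} it implies condition (2). The classifications of simple flops by Li \cite{Li} and Kanemitsu \cite{Kan} assume that both sides and both centres are smooth, and that a single blowup resolves the flop. Models (I)--(III) are well known; see \cite{Ma} for (II).

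Several of the tools have precedents. Combining minimal rational curves with Kawamata--Viehweg vanishing follows \cite{Ka1,WW}, and the connectedness theorem is applied to spaces of rational curves, in a different way, in \cite{WW}. The non-normal surfaces met in \S\ref{subsec:normality} are related to those listed by Reid \cite{Re}. The vanishing theorem which replaces the symplectic form is due to Kaledin \cite{Kal}. In \S\ref{subsec:plane} we use Kuranishi's method, in the formal coordinates of \cite{Kap}.

\subsection*{Conventions}
We work over $\C$. A tilting bundle is a vector bundle which generates the derived category and has no higher self-extensions. Curves on surfaces are irreducible, and a curve is rational if its normalisation is $\PP^1$. For a coherent sheaf $G$ on a smooth projective curve $B$, set $\deg G=\chi(G)-\rk(G)\chi(\cO_B)$, so that torsion counts positively. The negative section of a $\PP^1$-bundle, when there is one, is denoted by $\sigma$.

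\section{Vanishing and rational curves}\label{sec:van}

This section collects general properties of the exceptional surface.

\subsection{Generalities}
The problem is local on $Y$, so by the basepoint-free theorem we may work in the following situation.

\begin{setup}\label{setup}
Let $f\colon X\to Y$ be a projective birational morphism, where $Y$ is affine and normal, and $X$ is a smooth $4$-fold with $\omega_X\cong\cO_X$. Assume that $f$ is an isomorphism over $Y\setminus\{y\}$, and that $E=f^{-1}(y)_{\mathrm{red}}$ is an irreducible surface. Set $R=\widehat{\cO}_{Y,y}$, and fix an ample line bundle $L$ on $X$.
\end{setup}

\begin{notation}
Let $S\to E$ be the normalisation, let $P\to S$ be the minimal resolution, and write $\nu\colon P\to X$ for the induced map. Two distinct curves in $S$ are \emph{glued} if they have the same image in $E$. Let $\Sigma$ be the divisorial part of the zero scheme of $\wedge^2d\nu$, and set
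\[
N=\operatorname{coker}(T_P\hookrightarrow\nu^*T_X).
\]
Write $N_t$ for the torsion subsheaf of $N$, and $\Nb$ for its double dual. Thus $N_t$ consists of the meromorphic vector fields $\theta$ for which $d\nu(\theta)$ is regular, modulo $T_P$. It is supported on $\Sigma$, with $c_1(N_t)=\Sigma$, and so $\det\Nb=K_P-\Sigma$. When $E$ is a local complete intersection, $N_E$ denotes its normal bundle.
\end{notation}

\begin{lemma}\label{lem:van}
Under Setup~\textnormal{\ref{setup}}, the following hold.
\begin{enumerate}
\item $\HH^i(X,\cO_X)=0$ for $i>0$, and $\HH^2(X,T_X)=0$.
\item Let $G$ be coherent on $X$, and let $G'$ be coherent on $E$ or on $P$. A generically surjective map from the pullback of $G$ to $G'$ induces a surjection $\HH^2(G)\to\HH^2(G')$.
\item $\HH^2(N)=0$ and $\HH^0(\Nb)=0$. In particular $\HH^0(N)=\HH^0(N_t)$.
\item If $E$ is a local complete intersection, then $\HH^0(N_E)=\HH^2(N_E)=0$.
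\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first statement is Grauert--Riemenschneider vanishing. For a projective semismall morphism with smooth source, $R^qf_*\Omega^p_X=0$ whenever $p+q>\dim X$ \cite{Kal}. Here $f$ is semismall and $T_X\cong\Omega^3_X$.

(2) On $E$, this holds since $\HH^3$ vanishes on all coherent sheaves on $X$, and the cokernel is supported in dimension at most one. On $P$, the map $\HH^2(\nu_*G')\to\HH^2(G')$ is also surjective, as $R^1\nu_*G'$ has finite support.

(3) By (1) and (2), $\HH^2(N)=\HH^2(\Nb)=0$. The latter group is dual to $\HH^0(\Nb(\Sigma))$.

(4) Similarly $\HH^2(N_E)=0$, and this is dual to $\HH^0(N_E)$ since $\det N_E\cong\omega_E$.
\end{proof}

\subsection{Multiplier ideals}

\begin{lemma}\label{lem:mult}
There is a chain of ideals $\cO_X=J_0\supseteq J_1\supseteq\cdots$, cofinal with the powers of $I_E$, such that $\HH^i(X,J_k)=0$ for $i>0$. Each quotient $\cG_k=J_k/J_{k+1}$ is either supported in dimension at most one, or is a torsion-free $\cO_S$-module such that $\HH^i(S,\cG_k\otimes A)=0$ for all $i>0$ and all nef line bundles $A$ on $S$.
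\end{lemma}
\begin{proof}
By blowing up centres over $y$, choose a resolution $\widetilde X\to Y$ which factors through a morphism $\mu\colon\widetilde X\to X$, and whose fibre over $y$ is a simple normal crossing divisor $\bigcup F_i$. There is a real divisor $Z=\sum z_iF_i$, with all $z_i>0$, such that $-Z$ is ample. We may take the $z_i$ linearly independent over $\Q$. For $t>0$ set $J(t)=\mu_*\cO(K_{\widetilde X/X}-\lfloor tZ\rfloor)$. These ideals form a discrete chain, cofinal with the powers of $I_E$. By Kawamata--Viehweg vanishing, the line bundles involved have no higher direct images under $\mu$, and $J(t)$ has no higher cohomology.

At a jump, $tz_i$ is an integer for exactly one $i$. Writing $F=F_i$, the quotient is
\[
\mu_*\cO_F\big(K_F-\lfloor tZ\rfloor|_F\big).
\]
If $F$ does not dominate $E$, this is supported in dimension at most one. Otherwise $F\to E$ factors through $S$, and the claims follow from Kawamata--Viehweg vanishing on $F$.
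\end{proof}

Write $C$ for the conductor divisor on $S$.

\begin{cor}\label{cor:E}
Under Setup~\textnormal{\ref{setup}}, the following hold.
\begin{enumerate}
\item $\HH^1(\cO_E)=\HH^2(\cO_E)=0$ and $\HH^1(E,\Q)=0$.
\item $E$ satisfies Serre's condition $S_2$, so $S\to E$ is an isomorphism away from $C$.
\item $\HH^0(S,K_S+C)=0$.
\item If $E$ is a local complete intersection, then $c_2(N_E)=2-\chi(N_E)\geq2$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\cG_k$ be the first quotient with two-dimensional support. At the generic point of $E$ we have $J_k=\cO_X$ and $J_{k+1}=I_E$.

(1) The sheaf $\cO_X/J_{k+1}$ has no higher cohomology, and it surjects onto $\cO_E$ with kernel supported in dimension at most one. So $\cO_E$ has no higher cohomology. The exponential sequence gives the last claim.

(2) If $\cO'$ is the $S_2$-hull of $\cO_E$, then $\HH^0(\cO')=\C$. Hence the finite length sheaf $\cO'/\cO_E$ has no sections, by (1), and is zero.

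(3) The map $\cG_k\to\cO_E$ is generically an isomorphism, so is injective. Its image is an $\cO_S$-module, and thus lies in the conductor. So $\cG_k\subseteq\cO_S(-C)$, which gives $\HH^2(\cO_S(-C))=0$. Now apply duality.

(4) This is Riemann--Roch, using (1), $\det N_E\cong\omega_E$, and \ref{lem:van}(4).
\end{proof}

\subsection{Rational curves move}
By \cite{Ka2}, $E$ is covered by rational curves. Conversely, every complete curve in $X$ lies in $E$.

\begin{lemma}\label{lem:move}
Every rational curve $D\subset E$ moves in a family that covers $E$. Moreover, $D$ is the birational image of a curve $\Gamma\subset P$ with $-K_P\cdot\Gamma\geq2$.
\end{lemma}
\begin{proof}
The scheme $\Hom(\PP^1,X)$ has dimension at least four at the normalisation of $D$ \cite[II.1.2]{Ko}, and reparametrisations account for three dimensions. So there is a one-parameter deformation whose images sweep out $E$. Its general member lifts to a free curve on $P$, which has anticanonical degree at least two \cite[II.3]{Ko}. The limit of these lifts is an effective cycle that pushes forward to $D$. It is therefore $\Gamma+Z$, where $\Gamma\to D$ is birational and $Z$ is contracted in $S$. As the resolution is minimal, $K_P\cdot Z\geq0$.
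\end{proof}

\begin{cor}\label{cor:minimal}
If no two curves are glued, then $P$ contains no $(-1)$-curve. Hence it is $\PP^2$, or a $\PP^1$-bundle over a curve.
\end{cor}
\begin{proof}
A $(-1)$-curve is not contracted in $S$. It would be the only curve lying over its image, contradicting \ref{lem:move}. The second claim holds since $P$ is uniruled.
\end{proof}

\section{Rulings}\label{sec:rulings}

This section studies the scheme structure on the moduli space of a ruling.

\subsection{A degree formula}

\begin{setup}\label{setup:ruling}
Under Setup~\ref{setup}, suppose that $\pi\colon P\to B$ is a $\PP^1$-bundle over a curve of genus $g$, with the following properties.
\begin{enumerate}
\item[(a)] Each fibre maps birationally onto its image in $X$, distinct fibres have distinct images, and no fibre lies in $\Sigma$. So $B$ embeds in the moduli space of genus zero stable maps to $X$.
\item[(b)] As a set, $B$ is a connected component of that space.
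\end{enumerate}
Write $M$ for this component with its scheme structure, and $m$ for its generic multiplicity. Let $I\subset\cO_M$ be the ideal of $B=M_{\mathrm{red}}$, and set $G_j=I^j/I^{j+1}$.
\end{setup}

\begin{lemma}\label{lem:formula}
Under Setup~\textnormal{\ref{setup:ruling}}, the following hold.
\begin{enumerate}
\item $G_1^\vee\cong\pi_*N$. For the fibre $\ell$ over $b\in B$, the space $G_1\otimes\C(b)$ is dual to $\HH^0(N|_\ell)$.
\item $\sum_j\deg G_j=m\chi(N)/2$.
\item If $(\pi_*N)^\vee$ is nef, then $\chi(N)\geq0$. If moreover $\chi(N)=0$, then $G_1$ is locally free of degree zero.
\end{enumerate}
\end{lemma}
\begin{proof}
The scheme $M$ is the quotient of an open subscheme of $\Hom(\PP^1,X)$ by a free action of $\mathrm{PGL}_2$. Its tangent and obstruction spaces at $\ell$ are the cohomology groups of $\nu^*T_X|_\ell/T_\ell$, whose Euler characteristic is one. Since $M$ has the expected dimension, it is a local complete intersection, and its obstruction theory is its tangent complex. The restriction of this complex to $B$ is $R\pi_*(\nu^*T_X/T_{P/B})$, and the cone of the natural map from $T_B$ is $R\pi_*N$. Thus $R\pi_*N$ is dual to $\mathbb{L}_{B/M}[-1]$, whose top cohomology sheaf is $G_1$. This gives (1).

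The complex $R\pi_*N$ has rank zero, and so has degree $\chi(N)$. Hence $\deg\omega_M|_B=2g-2-\chi(N)$. Serre duality on the Gorenstein curve $M$ then gives
\[
\textstyle\sum_j\chi(G_j)=\chi(\cO_M)=-\tfrac m2\deg\omega_M|_B=m(1-g)+\tfrac m2\chi(N),
\]
which is (2). Modulo torsion, $G_j$ is a quotient of $\Sym^j(\pi_*N)^\vee$. If this is nef then $\deg G_j\geq0$, with equality only if $G_j$ is torsion-free. This proves (3).
\end{proof}

\subsection{Rational rulings}

\begin{prop}\label{prop:immersion}
Under Setup~\textnormal{\ref{setup:ruling}}, suppose that $P$ is the Hirzebruch surface $\FF_d$ and that $\Sigma$ is supported on $\sigma$, so that $\Sigma=0$ if $d=0$. If $\nu$ contracts $\sigma$, suppose also that $d\geq3$. Then $N|_\ell\cong\cO(-1)^{\oplus2}$ for every fibre $\ell$. In particular, $\nu$ is an immersion.
\end{prop}
\begin{proof}
We first claim that $\HH^0(N_t)=0$. This is clear if $d=0$. Otherwise, a non-zero section has a leading term, which for some $j\geq1$ is a non-zero section of $T_P(j\sigma)|_\sigma$ killed by $d\nu$. Consider
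\begin{equation}\label{eq:pole}
0\to T_\sigma(j\sigma)\to T_P(j\sigma)|_\sigma\to\cO_\sigma((j+1)\sigma)\to0.
\end{equation}
The right hand term has negative degree, so the leading term is a section of $T_\sigma(j\sigma)\cong\cO(2-jd)$. As it is killed by $d\nu$, the curve $\sigma$ is contracted. But then $d\geq3$, and there is no such section.

By \ref{lem:van}(3), $\HH^0(N)=\HH^2(N)=0$. So $\chi(N)\leq0$, and $\pi_*N$ is a sum of line bundles of negative degree. By \ref{lem:formula}(3), $G_1=0$. Hence by \ref{lem:formula}(1) each $N|_\ell$ has no sections, and it has rank two and degree $-2$.
\end{proof}

\subsection{Irrational rulings}

\begin{prop}\label{prop:rational}
Under Setup~\textnormal{\ref{setup}}, if $E$ is normal then $P$ is rational.
\end{prop}
\begin{proof}
Suppose not. By \ref{cor:minimal}, $P$ is a $\PP^1$-bundle over a curve $B$ of genus $g\geq1$. Since $\HH^1(\cO_E)=0$ we have $P\neq E$. So $\nu$ contracts a section $\sigma$, with $\sigma^2=-d<0$, and is an embedding on $E^\circ=P\setminus\sigma$. Thus $\Sigma=r\sigma$ with $r\geq1$. The fibres are the only rational curves, so Setup~\ref{setup:ruling} holds.

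Averaging a general hyperplane section of $E$ in the affine line bundle $E^\circ\to B$ gives a section $h$ disjoint from $\sigma$. It is an ample Cartier divisor on $E$. If a line bundle $A$ on $P$ has degree $a\geq0$ on the fibres, then $\pi_*A$ is a sum of line bundles of degrees
\begin{equation}\label{eq:degrees}
A\cdot h-id,\qquad 0\leq i\leq a.
\end{equation}

\emph{Step 1: $g\geq2$ and $\chi(N)\leq-2d$.}
By \eqref{eq:pole}, the non-zero sheaf $N_t$ is filtered by line bundles on $\sigma$ of degree at most $-d$. So $\chi(N_t)\leq-d$ and $\HH^0(N)=0$. Also $\chi(N/N_t)\leq\chi(\Nb)\leq0$ by \ref{lem:van}. Hence $\chi(N)<0$, and by \ref{lem:formula}(3) $\pi_*N$ has a subbundle of positive degree. This subbundle has no sections, so $g\geq2$. It cannot lie in $\pi_*N_t$, so $\pi_*\Nb\neq0$.

On a general fibre $\Nb$ therefore splits as $\cO(a)\oplus\cO(-2-r-a)$ with $a\geq0$. Let $A\subset\Nb$ be the saturated line bundle given by the first summand. As $\HH^0(A)=0$, we have $A\cdot h\leq g-1$. The quotient $\Nb/A$ has finite colength in $K_P-\Sigma-A$, so by duality and \eqref{eq:degrees}
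\[
\chi(\Nb)\leq\chi(A)+\chi(A+r\sigma)\leq0-d.
\]
This proves the claim. By \ref{lem:formula}(2),
\begin{equation}\label{eq:upper}
\textstyle\sum_j\deg G_j\leq-md.
\end{equation}

\emph{Step 2: two slope estimates.}
Measure degrees and slopes of sheaves on $E^\circ$ against $h$. Let $\cG_k$ be a quotient in \ref{lem:mult} with two-dimensional support. Since $\HH^1(\cG_k(h))=\HH^2(\cG_k)=0$, we get $\HH^1(\cG_k(h)|_h)=0$. The same then holds for every quotient of $\cG_k$, so Riemann--Roch on $h$ gives
\begin{equation}\label{eq:slope}
\mu_{\min}(\cG_k)\geq g-1-d.
\end{equation}
The first such $\cG_k$ is an ideal of $\cO_E$, so in particular $g-1-d\leq0$.

Next let $\mathcal{K}$ be the kernel of $\pi^*\pi_*N\to N$ on $E^\circ$. The restriction to $h$ of a saturated subsheaf of $\mathcal{K}$ embeds in $\pi_*(N(-h))$. This bundle is an extension of a subsheaf of $\pi_*(A(-h))$ by $\pi_*N_t$, so by \eqref{eq:degrees} it is filtered by line bundles of degree at most zero. Hence $\mu_{\max}(\mathcal{K})\leq0$.

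\emph{Step 3: the contradiction.}
Let $W$ be the open part of the universal curve over $M$ with underlying space $E^\circ$. Degree extends additively to coherent sheaves on $W$, by filtering them. The filtration of $\cO_W$ with quotients $\pi^*G_j$ shows that $\deg\cO_W=\sum\deg G_j$.

On the other hand, filter $\cO_W$ by the ideals $J_k\cO_W$, using the evaluation map $W\to X$. Only finitely many are non-zero. The quotients supported in dimension at most one have non-negative degree. Each of the others is a quotient of $\cG_k\otimes(\cO_W/I_E\cO_W)$. The second factor is filtered by quotients of the symmetric powers of the cokernel of $I_E/I_E^2\to\pi^*G_1$, and the dual of this cokernel is $\mathcal{K}$. In characteristic zero $\mu_{\min}$ is additive under tensor products, so Step~2 gives
\[
\deg\cO_W\geq m(g-1-d)>-md.
\]
This contradicts \eqref{eq:upper}.
\end{proof}

\section{The exceptional surface}

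This section determines $E$ when it is normal, and then shows that the vanishing of $\HH^2(X,\Omega^1_X)$ forces normality.

\subsection{The normal case}

\begin{prop}\label{prop:three}
Under Setup~\textnormal{\ref{setup}}, if $E$ is normal then it is a plane, a smooth quadric, or a quadric cone.
\end{prop}
\begin{proof}
By \ref{cor:minimal} and \ref{prop:rational}, $P$ is $\PP^2$ or $\FF_d$ with $d\neq1$. Suppose that $d\geq2$. Since $-K_P\cdot\sigma=2-d$, the curve $\sigma$ is contracted, by \ref{lem:move}. So $E$ is a cone, whose rulings are precisely its curves of least degree, and Setup~\ref{setup:ruling} holds. As $\nu$ is not an immersion, \ref{prop:immersion} gives $d=2$.
\end{proof}

\subsection{Normality}\label{subsec:normality}

\begin{lemma}\label{lem:hodge}
If $\HH^2(X,\Omega^1_X)=0$, then $\HH^3(E,\Q)=0$ and $h^0(P,\cO(\Sigma))=1$.
\end{lemma}
\begin{proof}
Replace $Y$ by a small Stein neighbourhood of $y$, so that $X$ retracts onto $E$. This does not change higher coherent cohomology. The projection from $\HH^3(X,\C)=\HH^3(E,\C)$ to its quotient by the Hodge subspace $F^2$ factors through $\mathbb{H}^3(X,\cO_X\to\Omega^1_X)$, which vanishes. So $\HH^3(E,\C)=F^2\cap\overline{F^2}$. This is zero, as the weights are at most three.

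In the Hodge--de Rham spectral sequence of $X$, the differentials into $\HH^2(\Omega^2_X)$ start at $\HH^2(\Omega^1_X)$ and $\HH^3(\cO_X)$. Those out of it end at $\HH^2(\Omega^3_X)$ and $\HH^1(\Omega^4_X)$. All four groups vanish, so $h^2(\Omega^2_X)\leq b_4(E)=1$. By \ref{lem:van}(2) the group $\HH^2(\Omega^2_X)$ surjects onto $\HH^2(P,K_P-\Sigma)$, which is dual to $\HH^0(\cO(\Sigma))$.
\end{proof}

One non-normal surface needs its own argument, so we treat it first.

\begin{lemma}\label{lem:dP2}
It cannot happen that $S=\PP^1\times\PP^1$, that $\Sigma=0$, and that $C$ is supported on two curves $\Gamma,\Gamma'$, one from each ruling, which map bijectively onto the same curve $D$.
\end{lemma}
\begin{proof}
Suppose that it does. Generically along $D$ the surface $E$ has two smooth branches, so $C=k(\Gamma+\Gamma')$, where $k$ is their order of contact. By \ref{cor:E}(3), $k=1$. Since $E$ is $S_2$, its functions are those on $S$ that agree on $\Gamma$ and $\Gamma'$, under the isomorphism $\Gamma\cong\Gamma'$ over $D$. This isomorphism fixes $\Gamma\cap\Gamma'$, and the complete local ring of $E$ at the image of that point is
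\[
\{\phi\in\C[[u,v]]\mid\phi(u,0)=\phi(0,u)\}=\C[[u+v,\,uv,\,u^2v]].
\]
Thus $E$ has only hypersurface singularities. The bundle $V=\nu^*N_E$ has determinant $K_S+C=\cO(-1,-1)$. As $\nu_*\cO(-C)\subset\cO_E$, \ref{lem:van}(4) gives $\HH^0(V(-1,-1))=0$.

We claim that $(\Sym^kV)(-1,-1)$ has no sections for any $k\geq0$. If it has one, then on a general fibre of the first ruling $V\cong\cO(a)\oplus\cO(-1-a)$ with $a\geq1$. The first summand gives a saturated $\cO(a,b)\subset V$, whose quotient embeds in $\cO(-1-a,-1-b)$. By the previous paragraph $b\leq0$. Filtering $\Sym^kV$, there must be $i,j\geq0$ with
\[
(i-j)a-j-1\geq0\qquad\text{and}\qquad(i-j)b-j-1\geq0.
\]
The first inequality gives $i>j$, and then the second fails. This proves the claim.

By duality $\HH^2(\Sym^kN_E^\vee)=0$ for all $k$. So the groups $\HH^1(\cO_X/I_E^k)$ form a surjective system. Its limit is zero by formal functions, and hence all of them vanish. Therefore
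\[
h^0(\cO_X/I_E^k)=\sum_{j<k}\chi(\Sym^jN_E^\vee)=\big(c_1(V)^2-c_2(V)\big)\frac{k^4}{24}+O(k^3).
\]
Here $c_1(V)^2=2$, and $c_2(V)\geq2$ by \ref{cor:E}(4), so the left hand side is $O(k^3)$. But Izumi's theorem \cite{Iz} bounds the order of vanishing of a function along $E$ by a constant $c$ times its $\mathfrak m_y$-adic order. So the kernel of $\cO_{Y,y}\to\HH^0(\cO_X/I_E^k)$ lies in $\mathfrak m_y^{\lceil k/c\rceil}$, whose colength grows like $k^4$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:normal}
Under Setup~\textnormal{\ref{setup}}, if $\HH^2(X,\Omega^1_X)=0$ then $E$ is normal.
\end{thm}
\begin{proof}
Let $\Lambda\subseteq\HH_2(S,\Q)$ be the span of the classes of curves.

\emph{Step 1: glued curves.}
For each curve $D\subset E$, list the curves $\Gamma_1,\Gamma_2,\ldots$ of $S$ over it, with degrees $k_1,k_2,\ldots$ onto $D$. By \ref{lem:hodge}, $\HH_3(E,\Q)=0$. The Mayer--Vietoris sequence of the normalisation then shows that the classes $\Gamma_i/k_i-\Gamma_1/k_1$, for all $D$ and all $i\geq2$, are linearly independent in $\Lambda$. They have $L$-degree zero, so there are at most $\dim\Lambda-1$ of them. In particular, glued curves have non-proportional classes.

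\emph{Step 2: the surface $P$.}
Let $\delta$ be the least $L$-degree of a rational curve in $E$. Every genus zero stable map of degree $\delta$ has domain $\PP^1$ and is birational onto its image. By \ref{lem:move} their moduli space contains a complete curve. Normalising it gives a $\PP^1$-bundle $P'\to B$, together with a surjection $\varphi\colon P'\to S$. Hence $\dim\Lambda\leq2$.

If $\dim\Lambda=1$, then no curves are glued, and \ref{cor:minimal} applies. If $\dim\Lambda=2$, then $\varphi_*\colon\HH_2(P',\Q)\to\Lambda$ is bijective. So $\varphi$ is finite, and $\varphi^*\varphi_*$ is multiplication by $\deg\varphi$. Thus the image of a fibre has self-intersection zero in Mumford's sense, and the images of distinct general fibres are disjoint. Hence $\varphi$ is birational, and $P'=S=P$.

In both cases $\HH^3(P,\Q)$ is a quotient of $\HH^3(E,\Q)=0$, so $P$ is $\PP^2$ or some $\FF_d$. On these surfaces every curve except $\sigma$ moves in a linear system. By \ref{lem:hodge}, $\Sigma$ is supported on $\sigma$.

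\emph{Step 3: the conductor.}
Suppose that $E$ is not normal, so that $C\neq0$ by \ref{cor:E}(2). Let $\Gamma$ be a component of $C$, identified with its strict transform in $P$. By \ref{cor:E}(3) we have $h^1(\cO_\Gamma)=h^0(K_P+\Gamma)=0$, so $\Gamma$ is rational. If $\Gamma$ is not glued to another curve, then by \ref{lem:move} it maps birationally onto its image and is not $\sigma$. But then $\nu$ is also generically unramified along $\Gamma$, so $\Gamma$ is not in the conductor.

Thus every component of $C$ is glued to another. By Steps~1 and~2, $S=P=\FF_d$ is ruled by curves of degree $\delta$, and $C$ is supported on a single glued pair $\Gamma,\Gamma'$. Write $D$ for their image.

These two curves meet. For $d=0$, this is because their classes are not proportional. For $d\geq1$, by \ref{lem:move} the curve $\nu(\sigma)$ is the birational image of a curve other than $\sigma$, whose degree is at most that of $\sigma$. This can only be a fibre, so the pair consists of $\sigma$ and a fibre.

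By \ref{cor:E}(3) again, $\Gamma+\Gamma'$ has arithmetic genus zero, so it consists of two copies of $\PP^1$ meeting in one point $p$. Since $\HH^1(E,\Q)=0$, Mayer--Vietoris gives $\HH^1(D,\Q)=0$, and so $D$ is unibranch. The germs of $\Gamma$ and $\Gamma'$ at $p$ therefore have the same image. Hence $\nu$ is not an immersion at $p$.

\emph{Step 4: the contradiction.}
Condition (a) of Setup~\ref{setup:ruling} holds for the ruling, by Steps~1 and~2. By \ref{prop:immersion} and Step~3, condition (b) must fail. Now by \ref{lem:move}, a rational curve of degree $\delta$ in $E$ is the image of a fibre, or else $d=0$ and it is the image of a fibre of the second ruling. So (b) can fail only if $d=0$, both rulings have degree $\delta$, and a fibre of one is glued to a fibre of the other. Both then map bijectively onto the unibranch curve $D$, which is impossible by \ref{lem:dP2}.
\end{proof}

\section{Normal bundles}

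This section computes $N_E$ for the three surfaces in \ref{prop:three}.

\subsection{Quadrics}

\begin{prop}\label{prop:quadric}
Under Setup~\textnormal{\ref{setup}}, if $E$ is a smooth quadric or a quadric cone, then $N_E\cong\cO_E(-1)^{\oplus2}$.
\end{prop}
\begin{proof}
If $E$ is smooth, then both rulings satisfy Setup~\ref{setup:ruling}, since the homology class in $E$ of a stable map is locally constant. By \ref{prop:immersion}, $N_E(1,1)$ is trivial on all fibres of both rulings, and so it is trivial.

Let $E$ be the cone, so that $P=\FF_2$, and set $h=\nu^*\cO_E(1)=\sigma+2\ell$. Near $\sigma$, the map $\nu$ has the form $(t,z)\mapsto(t,tz,tz^2,0)$. From this, $\Sigma=\sigma$ and $N_t=T_\sigma(\sigma)\cong\cO_\sigma$, and there are exact sequences
\[
0\to\cO_\sigma\to N\to\Nb\to0,\qquad0\to\Nb\to\nu^*N_E\to\cO_\sigma\to0.
\]
So $\chi(N)=\chi(N_E)\leq0$. Also $h^0(N)=1$, so $(\pi_*N)^\vee$ is nef. By \ref{lem:formula}(3), $\chi(N)=0$ and $G_1\cong\cO_B$. In particular $c_2(N_E)=2$, and so $c_2(N_E(1))=0$.

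By \ref{lem:formula}(1), $h^0(N|_\ell)=1$ for every fibre $\ell$. Hence $\Nb|_\ell$ has no sections, and is $\cO(-1)\oplus\cO(-2)$. This gives an extension of line bundles $0\to A\to\Nb\to Q\to0$, with fibre degrees $-1$ and $-2$. As $\chi(N)=0$ and $\pi_*N\cong\cO_B$, the line bundle $R^1\pi_*Q=R^1\pi_*N$ is trivial. Thus $Q\cong\omega_{P/B}$, and $A\cong\cO(-h)$.

It follows that $N_E(1)$ has a section with no zeros away from the vertex. Since $c_2(N_E(1))=0$, it does not vanish at the vertex either. So $N_E(1)$ is an extension of $\cO_E$ by $\cO_E$, and this splits.
\end{proof}

\subsection{Planes}\label{subsec:plane}
The lines in a plane move in a family of excess dimension, so \ref{lem:formula} does not apply. Instead we treat the equation of the line as one of the unknowns.

\begin{lemma}\label{lem:escape}
Under Setup~\textnormal{\ref{setup}}, if $E\cong\PP^2$ then $\HH^1(N_E(-1))=0$.
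\end{lemma}
\begin{proof}
Here $N=N_E$. Set $q=h^1(N(-1))$, and suppose that $q\geq1$. We will deform a line out of $E$.

Set $V=T_X|_E$. Neither $T_E$ nor $T_E(-1)$ has higher cohomology, so $V$ and $V(-1)$ have the same higher cohomology as $N$ and $N(-1)$. Since $\chi(N)-\chi(N(-1))=-1$, \ref{lem:van}(4) gives
\begin{equation}\label{eq:count}
h^1(V(-1))=q,\qquad h^1(V)+h^2(V(-1))=q+1.
\end{equation}

\emph{Step 1: the equations.}
For $x\in E$, choose a formal holomorphic chart $\exp_x\colon(V_x,0)\to(X,x)$ whose derivative is the identity, depending smoothly on $x$. This can be done order by order, using a partition of unity. In local coordinates write it as $w(x,v)$, and set $\Theta=(\partial_vw)^{-1}\db_xw$. This is a globally defined $V$-valued $(0,1)$-form on $E$, depending on $v$ as a power series of order at least two.

For a smooth formal section $s$ of $V$, we have $\db\,w(x,s)=\partial_vw\cdot(\db s+\Theta(s))$. So $\exp(s)$ is holomorphic wherever $\db s+\Theta(s)$ vanishes. Applying $\db$ again shows that $\db s+\Theta(s)$ is always killed by
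\[
D_s=\db+\partial_v\Theta(s)\wedge.
\]
Given also a linear form $a\in\HH^0(\cO_E(1))$ and a $(0,1)$-form $t$ with values in $V(-1)$, set
\[
\Phi_1=\db s+\Theta(s)-at,\qquad\Phi_2=D_st.
\]
Then
\begin{equation}\label{eq:bianchi}
D_s\Phi_1=-a\Phi_2.
\end{equation}

\emph{Step 2: reduction to finitely many equations.}
Choose metrics, and write $\mathrm{id}=\mathsf{p}+\db\kappa+\kappa\db$ on the Dolbeault complexes of $V$ and $V(-1)$, where $\mathsf{p}$ is the harmonic projection. For $b\in\HH^1(V(-1))$, viewed as a harmonic form, the recursion
\[
s=\kappa\big(at-\Theta(s)\big),\qquad t=b-\kappa\big(\partial_v\Theta(s)\wedge t\big)
\]
has a unique solution in power series without constant term, in the coordinates $a_1,a_2,a_3$ of $a$ and $b_1,\ldots,b_q$ of $b$. Here $s$ is a series in the products $a_ib_j$, and $t$ is a combination of the $b_j$ with such series as coefficients. For this solution,
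\[
\Phi_1=\mathsf{p}\Phi_1+\kappa\db\Phi_1,\qquad\Phi_2=\mathsf{p}\Phi_2,
\]
the latter because $\Phi_2$ has top degree. By \eqref{eq:count}, the components of $\mathsf{p}\Phi_1$ and $\mathsf{p}\Phi_2$ are $q+1$ elements of $\C[[a,b]]$. They all lie in the ideal generated by the $a_ib_j$. Let $Z$ be their common zero scheme.

\emph{Step 3: a non-trivial solution.}
Grothendieck's connectedness theorem \cite[XIII.2.1]{SGA} states that the quotient of a complete local domain of dimension $n$ by at most $n-2$ non-units has connected punctured spectrum. Taking $n=q+3$, the scheme $Z\setminus\{0\}$ is connected. It contains the punctured subspaces $\{a=0\}$ and $\{b=0\}$, which are non-empty and disjoint, so it is not their union. Hence there is a formal arc $(a(\tau),b(\tau))$ in $Z$ along which neither $a$ nor $b$ is identically zero.

Along this arc $\Phi_2=0$. By \eqref{eq:bianchi} we get $\Phi_1=-\kappa(\partial_v\Theta(s)\wedge\Phi_1)$, and so $\Phi_1=0$ by induction on the order in $\tau$. Dividing $a$ by a power of $\tau$, and multiplying $b$ by the same power, changes neither $s$ nor $at$. So we may assume that $a(0)\neq0$, and that $b=\tau^k\beta+O(\tau^{k+1})$ with $k\geq1$ and $\beta\neq0$. Then $s=\tau^ks_k+O(\tau^{k+1})$, where
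\begin{equation}\label{eq:leading}
\db s_k=a(0)\beta.
\end{equation}

\emph{Step 4: the contradiction.}
The lines $\ell_\tau=\{a(\tau)=0\}$ form a formal holomorphic family. Parametrise them, and pull back $\Phi_1=0$ by Taylor expansion in $\tau$. The term $at$ disappears, so the maps $\exp(s)|_{\ell_\tau}$ are holomorphic, and they define a $\C[[\tau]]$-point of $\Hom(\PP^1,X)$. This family lies in $E$, since $\C[[\tau]]$ is reduced and every complete curve lies in $E$. Looking at order $k$, the image of $s_k|_{\ell_0}$ in $\HH^0(N|_{\ell_0})$ is zero. But by \eqref{eq:leading}, the connecting map $\HH^0(N|_{\ell_0})\to\HH^1(N(-1))$ sends this image to $\beta\neq0$.
\end{proof}

\begin{prop}\label{prop:plane}
Under Setup~\textnormal{\ref{setup}}, if $E\cong\PP^2$ then $N_E$ is $\Omega^1_{\PP^2}$ or $\cO(-1)\oplus\cO(-2)$.
\end{prop}
\begin{proof}
The group $\HH^1(N_E(1))$ is dual to $\HH^1(N_E(-1))=0$, and $\HH^2(N_E)=0$. So $N_E(2)$ is globally generated, by Castelnuovo--Mumford regularity. It has degree one, and so restricts to $\cO\oplus\cO(1)$ on every line. By Van de Ven's classification of uniform bundles of rank two \cite{VdV}, it is $T_{\PP^2}(-1)$ or $\cO\oplus\cO(1)$.
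\end{proof}

\section{Classification and flops}

\subsection{Formal neighbourhoods}

\begin{prop}\label{prop:formal}
Under Setup~\textnormal{\ref{setup}}, if $E$ is normal then $X\times_Y\Spec R\to\Spec R$ is isomorphic to the completion of one of \textnormal{(I)--(IV)}.
\end{prop}
\begin{proof}
By formal functions and Grothendieck's existence theorem, it suffices to identify the formal completion $\mathfrak X$ of $X$ along $E$. The pair $(E,N_E)$ is given by \ref{prop:three}, \ref{prop:quadric} and \ref{prop:plane}.

If $E$ is smooth, then $\mathfrak X$ is the completion of $N_E$ along its zero section, provided that
\[
\HH^1(T_E\otimes\Sym^kN_E^\vee)=\HH^1(N_E\otimes\Sym^kN_E^\vee)=0
\]
for all $k\geq1$ \cite[3.33]{Mo}. These groups vanish in all three cases, by Bott's theorem, giving (I)--(III).

Now let $E$ be the cone $x_1x_2+x_3^2=0$ in $\PP^3$. Then $I_E^k/I_E^{k+1}\cong\cO_E(k)^{\oplus k+1}$. We have $\HH^2(\cO_E(k))=0$ for $k\geq0$, and $\HH^1(\cO_E(k))=0$ for all $k$. So $\cO_E(1)$ extends to a line bundle $\cO(1)$ on $\mathfrak X$, the $x_i$ lift to sections of it, and a basis of $\HH^0(N_E^\vee(-1))$ lifts to sections $u,v$ of $I_E(-1)$. These embed $\mathfrak X$ in the completion of the total space of $\cO_{\PP^3}(-1)^{\oplus2}$. Expanding the section $x_1x_2+x_3^2$ of $I_E(2)$ order by order gives a relation
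\[
x_1x_2+x_3^2+\textstyle\sum_{k\geq1}g_k(x;u,v)=0,
\]
where $g_k$ has degree $k+2$ in the $x_i$ and degree $k$ in $u,v$. Comparing associated graded rings shows that this equation defines $\mathfrak X$.

Write $\sum g_k=\alpha_1x_1+\alpha_2x_2+\alpha_3x_3+\phi(x_0;u,v)$. Replacing $(x_1,x_2,x_3)$ by $(x_1-\alpha_2,x_2-\alpha_1,x_3-\alpha_3/2)$ raises the order in $u,v$ of the $\alpha_i$. Repeating this and passing to the limit, we may assume that all $\alpha_i$ vanish. Then
\[
\phi=x_0^3\textstyle\sum_{k\geq1}x_0^{k-1}\phi_k(u,v),
\]
with $\phi_k$ homogeneous of degree $k$. As $X$ is smooth at the vertex, $\phi_1\neq0$. So the sum can be taken as a new fibre coordinate $u$, which gives (IV).
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Under Setup~\textnormal{\ref{setup}}, the five conditions in \textnormal{\ref{thm:intro}} are equivalent.
\end{thm}
\begin{proof}
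(1)$\Rightarrow$(2) Condition (2) is \'etale local, so we may assume that $X$ has a tilting bundle. Its Hochschild homology is then that of an ordinary algebra, and so vanishes in negative degrees. By the Hochschild--Kostant--Rosenberg theorem, $\HH^2(X,\Omega^1_X)$ is a summand of $\mathrm{HH}_{-1}(X)$.

(2)$\Leftrightarrow$(3) Set $U=X\setminus E$. Since $Y$ has depth four at $y$, its first order deformations are given by $\HH^1(U,T_U)$ \cite{Sc}. By \ref{lem:van}(1) there is an exact sequence
\[
\HH^1(X,T_X)\to\HH^1(U,T_U)\to\HH^2_E(X,T_X)\to0,
\]
and by formal duality the last group is dual to $\HH^2(X,\Omega^1_X)$.

(2)$\Rightarrow$(4) is \ref{thm:normal}, and (4)$\Rightarrow$(5) is \ref{prop:formal}.

(5)$\Rightarrow$(1) Toda--Uehara \cite[1.2]{TU} construct a tilting bundle for any projective morphism to an affine variety with $Rf_*\cO_X=\cO_Y$ and fibres of dimension at most two, provided that there is an ample globally generated line bundle $A$ with $R^2f_*A^{-1}=0$. On the four models take $A=\cO(1)$, meaning $\cO(1,1)$ in (III). The vanishing holds since $\Sym^kN_E\otimes\omega_E(1)$ has no sections for any $k\geq0$. By Artin approximation \cite[3.5]{Ar}, $A$ is defined on $X$ over an \'etale neighbourhood of $y$. After shrinking, it has the required properties there, as these can be checked on the completion.
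\end{proof}

\begin{remark}
Irreducibility is needed for the list to be complete. If $c_1,c_2$ are coprime cubic forms in $x_0,x_3$, then the equation $x_1x_2+c_1u+c_2v=0$ defines a smooth hypersurface in the total space of $\cO_{\PP^3}(-1)^{\oplus2}$. It has a flopping contraction whose exceptional locus is a pair of planes meeting in a line.
\end{remark}

\subsection{Flops}

\begin{cor}\label{cor:flops}
Suppose that the conditions of \textnormal{\ref{thm:intro}} hold, and let $X^+\to Y$ be a projective small resolution which is not isomorphic to $X$ over $Y$. Over $\Spec R$, the map $X\dashrightarrow X^+$ is the Mukai flop of \textnormal{(I)}, or the flop of one of the rulings in \textnormal{(III)}, and the two sides are derived equivalent.
\end{cor}
\begin{proof}
Work over $\Spec R$. In each model the sheaves $\Sym^kN_E^\vee$ have no higher cohomology, so $\mathrm{Cl}(R)=\Pic X=\Pic E$. A projective small modification is determined by the class in $\mathrm{Cl}(R)$ of any of its ample divisors.

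In (I), (II) and (IV) this group is $\mathbb{Z}$, so there is only one candidate for $X^+$. In (I) it is the Mukai flop. In the other two cases it is the opposite quotient by $\C^*$, in which the fibre coordinates are not both zero. For (II) this has a singularity of type $\frac12(1,1,1,1)$. For (IV) it is the hypersurface $x_1x_2+x_3^2+x_0^3u=0$ in the total space of $\cO_{\PP^1}(-1)^{\oplus4}$, which is singular along the zero section.

Model (III) is a quotient of $\C^6$ by $(\C^*)^2$, acting with weights $(1,0)$, $(0,1)$ and $(-1,-1)$, each taken twice. There are three chambers, and the quotients on the walls are singular. The two other chambers give the flops of the two rulings, each of which is a family of Atiyah flops over $\PP^1$. Derived equivalence for these flops, and for the Mukai flop, is proved in \cite{BO,Ka3,Na}.
\end{proof}

\end{document}
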